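\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\def\P{{\sf P}}
\def\Q{{\sf Q}}
\def\E{{\sf E}}
\def\1{{\sf 1}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\EE{{\cal E}}
\def\A{{\cal A}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The simple random walk on an aperiodic Eulerian graph\\ mixes in cubic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We bound the $L^\infty$ mixing time and the moduli of the eigenvalues of an arbitrary irreducible aperiodic finite Markov chain, assuming no reversibility, holding probability or expansion. It follows that the simple and max-degree walks on an Eulerian directed graph with $n$ vertices, minimum degree $\delta$ and no parallel edges mix in $O(n^3/\delta)$ steps whenever they converge at all. This order is optimal, and for the simple walk it is attained at every edge density, by a twisted necklace of periodic graphs. Under Montenegro's expansion condition, his bound of $O(m^2)$ for a graph with $m$ edges improves to $O(mn/\delta)$.
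\end{abstract}

\section{Introduction}

A random walk on an undirected graph can only come close to having period two. On a directed graph it can come close to having any period, and then it converges much more slowly than its lazy version. Most mixing bounds exclude this behavior by hypothesis. Here we determine how slow it can be on an Eulerian graph, that is, a strongly connected directed graph in which in-degree equals out-degree at each vertex.

Let the graph have $n\geq2$ vertices, $m$ edges and maximum degree $d$. The simple random walk follows a uniformly chosen outgoing edge. The max-degree walk follows each outgoing edge with probability $1/d$ and holds with the remaining probability. Montenegro \cite{Mon} showed that these walks mix in $O(m^2)$ and $O(n^2d)$ steps respectively, under expansion conditions each of which implies
\begin{equation}\label{eqn:expansion}
\pi(N(A))>\pi(A)\qquad\textrm{whenever } 0<\pi(A)\leq 1/2\,.
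\end{equation}
Here $\pi$ is the stationary distribution and $N(A)$ is the set of vertices which the walk can reach from $A$ in one step. For the lazy simple walk, Boczkowski, Peres and Sousi \cite{BPS} improved the bound to $O(mn)$, and to $O(n^2)$ on regular graphs. Neither result applies to the non-lazy simple walk on a graph in which, for instance, an edge joins two vertices of degree one.

Our results need only aperiodicity, without which there is no convergence. Below, $\tau(\epsilon)$ and $\tau_\infty(\epsilon)$ are the total variation and $L^\infty$ mixing times, $0<\epsilon\leq1$, and $\lambda_i\neq1$ is any complex eigenvalue of the walk. We write $\delta$ for the least number of distinct out-neighbors or of distinct in-neighbors of a vertex; if there are no parallel edges this is the minimum degree. Loops and pairs of opposite edges are allowed throughout, and all implied constants are absolute.

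\begin{corollary}\label{cor:simple}
The simple random walk on an aperiodic Eulerian graph without parallel edges satisfies
$$
1-|\lambda_i|=\Omega\left(\frac{\delta}{n^3}\right)
\qquad\textrm{and}\qquad
\tau(\epsilon)\leq\tau_\infty(\epsilon)=O\left(\frac{n^3}{\delta}\log\frac2\epsilon\right)\,.
$$
If up to $r$ edges may have the same tail and head, then $n^3/\delta$ is replaced by
$$
\min\left\{\frac{rn^3}{\delta},\ \frac{mn^2}{\delta^2}\right\}\,.
$$
If \eqref{eqn:expansion} holds, or if the walk is made lazy, then it is replaced by $mn/\delta$, for every $r$.
\end{corollary}

Thus the classical cubic bound for the lazy walk on an undirected graph survives the loss of both laziness and reversibility. The last statement improves on the order $m^2$ of \cite{Mon}, since $m\geq n\delta$, and it extends the orders $mn$ and $n^2$ of \cite{BPS} to non-lazy walks. The max-degree walk behaves in the same way.

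\begin{corollary}\label{cor:max}
If the max-degree walk on an Eulerian graph without parallel edges is aperiodic, as it is whenever the graph is not regular, then
$$
1-|\lambda_i|=\Omega\left(\frac{\delta}{n^3}\right)
\qquad\textrm{and}\qquad
\tau(\epsilon)\leq\tau_\infty(\epsilon)=O\left(\frac{n^3}{\delta}\log\frac2\epsilon\right)\,.
$$
If \eqref{eqn:expansion} holds, or if the walk is made lazy, then $n^3/\delta$ is replaced by $n^2d/\delta$.
\end{corollary}

Can these orders be lowered? One might expect a sparse graph to mix faster, as it does in the lazy case. It need not. We construct graphs of every edge density, regular graphs among them, on which the simple walk requires $\Omega((n^3/\delta)\log(1/2\epsilon))$ steps. The other two bounds of Corollary \ref{cor:simple} are also of the optimal order. We do not determine the best constants, and on the cycle those of \cite{Mon} remain better.

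The starting point of the proof is to sort the values of a function and to charge a loss of variance to each gap between them. This idea goes back to Landau and Odlyzko \cite{LO}. Nedi\'c, Olshevsky, Ozdaglar and Tsitsiklis \cite{NOOT} applied it to blocks of steps of doubly stochastic matrices with positive diagonal, and Touri and Nedi\'c \cite{TN} obtained rates without the condition on the diagonal by letting the cuts move in time. Adapted to our setting it gives $O(mn^2/\delta^2)$, which can be of order $n^4$. The main new step is to show that, at a suitable vertex, the evolving function has an approximate period of length $O(n^2/m)$, so that much shorter blocks can be used.

Section \ref{sec:preliminaries} fixes notation. Section \ref{sec:general} states the result for general Markov chains, derives the corollaries, gives the examples and proves the eigenvalue bounds. Section \ref{sec:distances} completes the $L^\infty$ bound, and also answers a question of \cite{BPS} about moving targets. Two lemmas are proved in the Appendix.


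\section{Review of mixing and variance decay}\label{sec:preliminaries}

Throughout, $\P$ is an irreducible aperiodic Markov kernel on a set $V$ of $n\geq2$ states, $\pi$ is its stationary distribution, and $(X_t)$ is the chain. The ergodic flow is $\Q(x,y)=\pi(x)\P(x,y)$, the time-reversal is $\P^*(x,y)=\Q(y,x)/\pi(x)$, and $N(x)=\{y:\P(x,y)>0\}$. We write $\dist$ for distance in the undirected graph which joins each $x$ to the members of $N(x)$. A set is nontrivial if it is neither $\emptyset$ nor $V$.

The mixing time $\tau(\epsilon)$ is the least $t$ with $\|\P^t(x,\cdot)-\pi\|_{TV}\leq\epsilon$ for all $x$, and $\tau_\infty(\epsilon)$ is the least $t$ with $|\P^t(x,y)/\pi(y)-1|\leq\epsilon$ for all $x,y$. The eigenvalues and $\tau_\infty$ are the same for $\P$ and $\P^*$. It is standard (see \cite[Theorem 2.1]{Mon}) that $\max_x\|\P^t(x,\cdot)-\pi\|_{TV}\geq|\lambda_i|^t/2$, and so
\begin{equation}\label{eqn:lower}
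\frac{\log(1/2\epsilon)}{-\log|\lambda_i|}\leq\tau(\epsilon)\leq\tau_\infty(\epsilon)\,.
\end{equation}

Inner products, norms and variances are those of $L^2(\pi)$, and $\osc(f)=\max f-\min f$. Recall that $\var(f)\leq\osc(f)^2/4$, and that $\P$ increases neither norm nor oscillation. The energy of a step from $f$ to $g$ is
$$
\EE(g,f)=\sum_{x,y\in V}\Q(x,y)\,(g(x)-f(y))^2=\|g\|^2+\|f\|^2-2\langle g,\P f\rangle\,.
$$
In particular,
\begin{equation}\label{eqn:energy}
\EE(g,f)=\|f\|^2-\|g\|^2\qquad\textrm{if $g=\1_B\cdot\P f$ for some $B\subseteq V$.}
\end{equation}

Let $q$ be the least positive value of $\Q(x,y)$, let $\Q_{max}=\max_{x\neq y}\Q(x,y)$, and let $\delta$ be the least number of positive entries in a row or column of $\P$. Our bounds are expressed through
$$
R=\frac{n}{\delta q}\qquad\textrm{and}\qquad S=1+n^2\Q_{max}\,,
$$
which are the same for $\P$ and $\P^*$. There are at least $n\delta$ positive flows and their sum is one, so $R\geq n^2$.

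Two more quantities describe how fast an indicator function spreads out. Let $k$ be the least integer such that $\P^k\1_A$ is not an indicator function for any nontrivial $A$. Let $\psi$ be the least positive value of
$$
\|\1_A\|^2-\|\P\1_A\|^2=\sum_{x\in V}\pi(x)\P(x,A)\P(x,A^c)\,.
$$
In a positive term of this sum one of the two probabilities is at least $1/2$, and so $\psi\geq q/2$. The next lemma is proved by a chain argument of the kind used by Kari \cite{Kari} for Eulerian automata.

\begin{lemma}\label{lem:k}
Always $k\leq n/\delta$. If \eqref{eqn:expansion} holds then $k=1$.
\end{lemma}

\begin{proof}
Let $\A_j$ be the family of sets $A$ for which $\P^j\1_A$ is an indicator. These are the sets which split the support of no row of $\P^j$, so $\A_j$ is an algebra of sets. They are also the sets with $\|\P^j\1_A\|^2=\pi(A)$, so $\A_{j+1}\subseteq\A_j$. Suppose that $\A_{j+1}=\A_j$. If $A\in\A_{j+1}$ then $\P\1_A=\1_B$ with $B\in\A_j=\A_{j+1}$, and so $A\in\A_{j+2}$. Hence the algebras decrease strictly until they become constant. Their limit is $\{\emptyset,V\}$, because $\P^j\1_A\to\pi(A)$. Each atom of $\A_1$ contains some $N(x)$, so $\A_1$ has at most $n/\delta$ atoms, and each strict decrease removes at least one. Thus $k\leq n/\delta$.

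If $\P\1_A=\1_B$ with $A$ nontrivial, then $\pi(B)=\pi(A)$, $N(B)\subseteq A$ and $N(B^c)\subseteq A^c$. One of $B$ and $B^c$ then violates \eqref{eqn:expansion}.
\end{proof}


\section{General random walks}\label{sec:general}

Our main result applies to every finite irreducible chain which converges.

\begin{theorem}\label{thm:general}
Given a finite irreducible aperiodic Markov chain, let
$$
\Gamma=R\,\min\{k,S\}\leq\frac{n}{\delta q}\,\min\left\{\frac n\delta,\ 1+n^2\Q_{max}\right\}\,.
$$
Then
$$
1-|\lambda_i|\geq\frac{1}{1000\,\Gamma}
\qquad\textrm{and}\qquad
\tau_\infty(\epsilon)\leq4000\,\Gamma\left(37+\log\frac1\epsilon\right)\,.
$$
\end{theorem}

The part involving $k$ is the easier one. It holds with small constants, and in a form which does not depend on the smallest flow. To compare it with \cite{Mon}, recall the modified ergodic flow used there: $\Psi(A)$ is the minimum of $\sum_{x\in A,\,y\in V}\Q(x,y)b(y)$ over all $b:V\to[0,1]$ of mean $\pi(A^c)$. Put $\Psi_{min}=\min_{0<\pi(A)\leq1/2}\Psi(A)$.

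\begin{theorem}\label{thm:k}
Let $\rho=\min\{(n-1)/\psi,\ 8R\}$. Then
$$
1-|\lambda_i|\geq\frac{2}{k\rho}
\qquad\textrm{and}\qquad
\tau_\infty(\epsilon)\leq k\left(3+\frac\rho2\log\frac{11}{\epsilon}\right)\,.
$$
If $\Psi_{min}>0$ then the same bounds hold with $k=1$ and $\rho=(n-1)/\Psi_{min}$.
\end{theorem}

The eigenvalue and total variation bounds of \cite[Theorem 3.1]{Mon} have a rate of order $\hat\Psi_{min}\hat A_{max}$, where $\hat\Psi_{min}\leq\Psi_{min}$ and $\hat A_{max}\leq\min_x\pi(x)\leq1/n$. Up to a constant factor, Theorem \ref{thm:k} replaces $\hat A_{max}$ by $1/n$. It also remains finite when $\Psi_{min}=0$.

\begin{proof}[Proof of Corollaries \ref{cor:simple} and \ref{cor:max}]
The simple walk has $q\geq1/m$ and $\Q_{max}\leq r/m$, while $m\leq rn^2$. Hence $R\leq mn/\delta$ and $S\leq2rn^2/m$. The max-degree walk has $q\geq1/nd$ and $\Q_{max}=1/nd$, while $d\leq n$. Hence $R\leq n^2d/\delta$ and $S\leq2n/d$. Making a walk lazy at most doubles $R$ and ensures \eqref{eqn:expansion}. Now apply Theorem \ref{thm:general} and Lemma \ref{lem:k}.
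\end{proof}

The following examples show that the bounds are of the right order.

\begin{example}\label{ex:necklace}
Fix integers $p\geq4$, $D\geq\delta\geq2$ and $r\geq1$, and put $\ell=3\lceil D/\delta\rceil$. The \emph{twisted necklace} is built from blocks $j=0,\ldots,\ell-1$. Block $j$ has classes $V_{j,i}$, $i\in\Z_p$, with all edges from $V_{j,i}$ to $V_{j,i+1}$. In block $1$ the classes have size $D$ and the edges have multiplicity $r$. In the other blocks the classes have size $\delta$ and the edges are single.

Mark two edges $e_j^+,e_j^-$ in each block. For $j\geq1$ they have a common tail $a_j\in V_{j,0}$ and distinct heads. In block $0$ they are consecutive: $e_0^+=(a_0,b)$ and $e_0^-=(b,c)$, with $a_0\in V_{0,0}$. Now exchange the heads of $e_j^+$ and $e_{j+1}^-$ for each $j\in\Z_\ell$. This preserves all degrees. An edge $e$ now advances the class $i$ by $1+w(e)$, where $w=1$ on the new edge $(a_{\ell-1},c)$, $w=-1$ on the new edge from $b$ to $V_{\ell-1,1}$, and $w=0$ otherwise.

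The edges with $w=0$ form a connected spanning graph when directions are ignored, so the necklace is Eulerian. It contains a directed $p$-cycle. Joining the ends of $(a_{\ell-1},c)$ by edges with $w=0$ gives a closed path whose signed length is $-1$ modulo $p$. The period divides both lengths, so the necklace is aperiodic. Moreover
$$
pD\leq n\leq7pD\qquad\textrm{and}\qquad rpD^2\leq m\leq7rpD^2\,.
$$

The class of $X_t$, minus $t$, changes only as the walk winds around the necklace. Lemma \ref{lem:necklace} in the Appendix shows that, once $p$ exceeds an absolute constant, this produces an eigenvalue with
$$
-\log|\lambda_i|=O\left(\frac{1}{p^2\ell m}\right)=O\left(\frac{\delta}{rn^3}\right)\,,
\qquad\textrm{and so}\qquad
\tau(\epsilon)=\Omega\left(\frac{rn^3}{\delta}\log\frac1{2\epsilon}\right)
$$
by \eqref{eqn:lower}. This matches Theorem \ref{thm:general} and Corollary \ref{cor:simple}.

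By varying $p$ and $D$ we obtain, within constant factors, any $n$ and $m$ with $rn\delta\leq m\leq rn^2$. If $n\delta\leq m<rn\delta$, take $D=\delta$ and multiplicity $\lfloor m/n\delta\rfloor$; the lower bound is then of order $mn^2/\delta^2$. For $D=\delta$ and $r=1$ the necklace is regular, so the order $n^3/\delta$ in Corollary \ref{cor:max} is optimal too.
\end{example}

\begin{example}
The order $mn/\delta$ for lazy walks is attained by the familiar undirected barbell. Arrange $\ell=\lceil n/\delta\rceil$ cliques of size $\delta+1$ in a row, between two connected $D$-regular graphs on $\Theta(n)$ vertices, where $D\geq\delta$. Join consecutive pieces by one edge. The function equal to $j$ on the $j$th piece has Dirichlet form $O(\ell/m)$ and variance $\Omega(\ell^2)$, so the spectral gap is $O(\delta/mn)$.
\end{example}

We turn to the proofs. The first lemma is a form of the gap argument of \cite{LO,NOOT}. It gains a factor $\delta$, it tolerates one exceptional vertex, and it applies to blocks of fewer than $k$ steps if the function nearly repeats itself over the block.

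\begin{lemma}\label{lem:gaps}
Let $o\in V$ and $1\leq p\leq n/\delta$. Suppose that $g_0,\ldots,g_p:V\to\R$ satisfy $g_{j+1}(x)=\P g_j(x)$ for all $x\neq o$ and $j<p$. Then
$$
\osc(g_0)\leq\Bigg(8R\sum_{j=0}^{p-1}\EE(g_{j+1},g_j)\Bigg)^{1/2}+\sum_{z\in V}|g_p(z)-g_0(z)|\,.
$$
If $p=k$ then the last sum may be omitted.
\end{lemma}

\begin{proof}
For $x\in V$ and $j<p$, let $I_{x,j}$ be the smallest closed interval containing $g_{j+1}(x)$ and all $g_j(y)$ with $y\in N(x)$. Considering its two endpoints gives $\sum_y\Q(x,y)(g_{j+1}(x)-g_j(y))^2\geq q|I_{x,j}|^2/2$, and so
\begin{equation}\label{eqn:intervals}
\sum_{x,j}|I_{x,j}|^2\leq\frac2q\sum_{j=0}^{p-1}\EE(g_{j+1},g_j)\,.
\end{equation}

The set $Y=\bigcup_xI_{x,0}$ contains every value of $g_0$, and each $I_{x,0}$ contains $g_0(y)$ for at least $\delta$ vertices $y$. Hence $Y$ has at most $n/\delta$ components. A minimal subfamily of the $I_{x,0}$ with union $Y$ covers no point three times, so it has at most $2n/\delta$ members.

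Remove $Y$ and the points $g_1(o),\ldots,g_p(o)$ from $[\min g_0,\max g_0]$. What remains is a union of at most $n/\delta+p$ disjoint open intervals, which we call gaps. Call a gap \emph{bridged} if it lies within some $I_{x,j}$. Then $Y$ and the bridged gaps are covered by at most $3n/\delta+p\leq4n/\delta$ of the intervals $I_{x,j}$. By Cauchy--Schwarz and \eqref{eqn:intervals}, their total length is at most the first term in the lemma.

Let $J$ be a gap which is not bridged. We claim that no $g_j$ takes a value in $J$. This is true for $j=0$. If it is true for some $j<p$, then the endpoints of each $I_{x,j}$ lie outside $J$, because each is a value of $g_j$ or is $g_{j+1}(o)$. As $I_{x,j}$ does not contain $J$, it is disjoint from $J$. This proves the claim for $j+1$. It also shows that $g_{j+1}(x)$ lies on the same side of $J$ as every $g_j(y)$ with $y\in N(x)$. So if $A_j$ is the set on which $g_j$ lies above $J$, then $\P\1_{A_j}=\1_{A_{j+1}}$.

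The set $A_0$ is nontrivial, so no such gap exists when $p=k$. In general $A_p\neq A_0$, since $\P^t\1_{A_0}$ converges to a constant. Therefore $J$ lies between $g_0(z)$ and $g_p(z)$ for some $z$. The gaps are disjoint, so those which are not bridged have total length at most $\sum_z|g_p(z)-g_0(z)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
As in Fill \cite{Fill} and Paulin \cite{Paulin}, we work with the Dirichlet form of $(\P^*)^k\P^k$. We claim that every real $f$ satisfies
\begin{equation}\label{eqn:osc}
\osc(f)^2\leq\rho\,\big(\|f\|^2-\|\P^kf\|^2\big)\,.
\end{equation}
With $8R$ in place of $\rho$, this is Lemma \ref{lem:gaps} for $g_j=\P^jf$, together with \eqref{eqn:energy}. For the other bound write
$$
\|f\|^2-\|\P^kf\|^2=\frac12\sum_{x,y,z}\pi(x)\P^k(x,y)\P^k(x,z)\,(f(y)-f(z))^2\,.
$$
If $f$ is the indicator of a nontrivial set then this is at least $\psi$, since that much is lost in the first step at which $\P^jf$ ceases to be an indicator. In general let $f$ take the values $\alpha_0<\cdots<\alpha_s$, and put $A_i=\{f\geq\alpha_i\}$. Then $(f(y)-f(z))^2\geq\sum_{i=1}^s(\alpha_i-\alpha_{i-1})^2(\1_{A_i}(y)-\1_{A_i}(z))^2$. So the form is at least $\psi\sum_i(\alpha_i-\alpha_{i-1})^2\geq\psi\osc(f)^2/(n-1)$, which proves \eqref{eqn:osc}.

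It follows that $\var(\P^kf)\leq(1-4/\rho)\var(f)$. Applied to the real and imaginary parts of an eigenfunction, this gives $4/\rho\leq1-|\lambda_i|^{2k}\leq2k(1-|\lambda_i|)$.

Next fix $y$, and let $\mu_t=\P^t(\cdot,y)/\pi(y)$ and $v_j=\var(\mu_{jk})$. Since $\mu_t\geq0$ has mean one, $v_j\leq\max\mu_{jk}-1\leq\osc(\mu_{jk})$. By \eqref{eqn:osc}, $v_j-v_{j+1}\geq v_j^2/\rho\geq v_jv_{j+1}/\rho$, and so
\begin{equation}\label{eqn:nash}
\var(\mu_{jk})\leq\rho/j\,.
\end{equation}
Let $j_1=\lceil\rho/4\rceil$ and $j_2=\lceil\frac\rho2\log\frac4\epsilon\rceil$. Then $v_{j_1}\leq4$ and $v_{j_1+j_2}\leq4e^{-4j_2/\rho}\leq\epsilon^2/4$. Sum \eqref{eqn:osc} over the next $j_1$ blocks. As oscillation is non-increasing, $\osc(\mu_t)^2\leq\rho\,v_{j_1+j_2}/j_1\leq\epsilon^2$ at $t=(2j_1+j_2)k$. This gives the bound on $\tau_\infty(\epsilon)$, because $4e<11$.

Finally, the choice $b=1-\P^*\1_A$ shows that $\Psi(A)\leq\|\1_A\|^2-\|\P^*\1_A\|^2$, and the right side is the same for $A$ and $A^c$. So if $\Psi_{min}>0$ then the chain $\P^*$ has $k=1$ and $\psi\geq\Psi_{min}$. Apply the first part to $\P^*$.
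\end{proof}

To replace $k$ by $S$ we need a short approximate period. Given $f$, write $f_t=\P^tf$ for $t\geq0$ and $f_t=0$ for $t<0$. The idea is that the whole sequence $(f_t(x))_t$ changes little, apart from a shift, as $x$ follows the walk. If the flows are small, the walk from a typical starting point can soon reach some vertex at two different times, and the sequence at that vertex must then be close to a shift of itself.

\begin{lemma}\label{lem:period}
Let $\|f\|\leq1$, and let $U\subseteq V$ have $\pi(U)=\beta>0$. Then there are $o\in U$ and an integer $1\leq p\leq8S/\beta^2$ such that
$$
\sum_{t\in\Z}\big(f_{t+p}(o)-f_t(o)\big)^2\leq\frac{256\,S}{\beta^3}\,.
$$
\end{lemma}

\begin{proof}
Define a pseudometric on $V\times\Z$ by
$$
\Delta\big((x,s),(y,s')\big)^2=\sum_{t\in\Z}\big(f_{t-s}(x)-f_{t-s'}(y)\big)^2\,.
$$
It is finite because $f_t$ converges geometrically to a constant. Start the chain from $\pi$ and let $s\geq0$. The expectation of $(f_t(X_0)-f_{t-s}(X_s))^2$ is $\|f_t\|^2$ if $0\leq t<s$, and is $\|f_{t-s}\|^2-\|f_t\|^2$ if $t\geq s$. Summing over $t$,
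\begin{equation}\label{eqn:diffusive}
\E\,\Delta\big((X_0,0),(X_s,s)\big)^2\leq2s\,.
\end{equation}
Let $M=\lfloor8n^2\Q_{max}/\beta^2\rfloor+1\leq8S/\beta^2$, and put
$$
B_x=\left\{(y,s):\ 0\leq s\leq M,\ \Delta\big((x,0),(y,s)\big)^2\leq8M/\beta\right\}\,.
$$
If some $B_x$ contains points $(o,s)$ and $(o,s')$ with $o\in U$ and $s<s'$, then their squared distance is at most $32M/\beta$, and the lemma holds with $p=s'-s$. Suppose that this never happens.

For $1\leq s\leq M$ let $G_s$ be the event that $X_s\in U$, that $\pi(X_{s-1})\geq\beta/4n$, and that both $(X_{s-1},s-1)$ and $(X_s,s)$ lie in $B_{X_0}$. By \eqref{eqn:diffusive} and Markov's inequality,
$$
\sum_{s=1}^M\Pr(G_s)\geq\sum_{s=1}^M\left(\beta-\frac\beta4-\frac{(4s-2)\beta}{8M}\right)=\frac{M\beta}2\,.
$$
On the other hand, our supposition forces $X_{s-1}\neq X_s$ on $G_s$. A transition from $z$ to $y\neq z$ with $\pi(z)\geq\beta/4n$ has probability at most $4n\Q_{max}/\beta$. Therefore
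$$
\Pr(G_s,\,X_s=y\mid X_0=x)\leq4n\Q_{max}/\beta\,.
$$
The left side vanishes unless $y\in U$ and $(y,s)\in B_x$, and for each $x$ there are at most $n$ such pairs $(y,s)$. Hence $M\beta/2\leq4n^2\Q_{max}/\beta$, contrary to the choice of $M$.
\end{proof}

Lemma \ref{lem:gaps} needs the same approximate period at every vertex. The paths which have visited $o$ carry it everywhere, and the remaining paths contribute little.

\begin{lemma}\label{lem:split}
Let $f,U,\beta$ and $o$ be as in Lemma \ref{lem:period}, and let $T_o=\min\{t\geq0:X_t=o\}$. For $t\geq0$ write $f_t=g_t+h_t$, where
$$
g_t(z)=\E_z[f(X_t);\,T_o\leq t]\qquad\textrm{and}\qquad h_t(z)=\E_z[f(X_t);\,T_o>t]\,.
$$
Then
$$
\sum_{t\geq0}\osc(g_t)^2\leq\frac{2^{10}RS}{\beta^3}
\qquad\textrm{and}\qquad
\forall z\in V:\ \sum_{t\geq0}h_t(z)^2\leq\frac{2\dist(z,o)}{q}\,.
$$
\end{lemma}

\begin{proof}
We have $h_0=\1_{V\setminus o}\cdot f$ and $h_{t+1}=\1_{V\setminus o}\cdot\P h_t$. By \eqref{eqn:energy}, the sums $\sum_{t\geq0}\EE(f_{t+1},f_t)$ and $\sum_{t\geq0}\EE(h_{t+1},h_t)$ are each at most $1$. Consequently $\sum_{t\geq0}\EE(g_{t+1},g_t)\leq4$. Also $g_{t+1}=\P g_t$ away from $o$.

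The strong Markov property gives $g_t(z)=\E_z\,f_{t-T_o}(o)$. By Jensen's inequality and Lemma \ref{lem:period},
$$
\forall z\in V:\ \sum_{t\geq0}\big(g_{t+p}(z)-g_t(z)\big)^2\leq256\,S/\beta^3\,.
$$
If $p\leq n/\delta$, apply Lemma \ref{lem:gaps} to $g_t,\ldots,g_{t+p}$ for each $t\geq0$. Otherwise $k<p$, and we apply it to $g_t,\ldots,g_{t+k}$, omitting the last sum. In both cases Minkowski's inequality gives
$$
\Bigg(\sum_{t\geq0}\osc(g_t)^2\Bigg)^{1/2}\leq\sqrt{32Rp}+n\sqrt{256\,S/\beta^3}\leq32\sqrt{RS/\beta^3}\,,
$$
where we used $p\leq8S/\beta^2$ and $n^2\leq R$.

For the second bound let $\phi(z)=(\sum_{t\geq0}h_t(z)^2)^{1/2}$, which is finite and vanishes at $o$. The triangle inequality in $\ell^2$ gives $(\phi(x)-\phi(y))^2\leq h_0(x)^2+\sum_{t\geq0}(h_{t+1}(x)-h_t(y))^2$. Hence $\sum_{x,y}\Q(x,y)(\phi(x)-\phi(y))^2\leq2$. Now apply Cauchy--Schwarz along a shortest path from $z$ to $o$.
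\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} (completed in Section \ref{sec:distances})]
With $Rk$ in place of $\Gamma$, both bounds follow from Theorem \ref{thm:k}. It remains to prove them with $RS$.

Let $f$ have mean zero and norm one, and apply Lemma \ref{lem:split} with $U=V$. All distances are at most $16n/\delta$, by the case $K=1$ of Lemma \ref{lem:cells} in the Appendix. So $\sum_t\|h_t\|^2\leq32R$. Since $\|f_t\|=\var(f_t)^{1/2}\leq\frac12\osc(g_t)+\|h_t\|$, we get $(\sum_t\|f_t\|^2)^{1/2}\leq16\sqrt{RS}+\sqrt{32R}\leq22\sqrt{RS}$. Thus every $f$ of mean zero satisfies
\begin{equation}\label{eqn:sum}
\sum_{t\geq0}\|\P^tf\|^2\leq500\,RS\,\|f\|^2\,.
\end{equation}
This extends to complex $f$ by taking real and imaginary parts. For an eigenfunction it says that $1/(1-|\lambda_i|^2)\leq500RS$, and so $1-|\lambda_i|\geq1/(1000RS)$.
\end{proof}


\section{The $L^\infty$ distance}\label{sec:distances}

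Inequality \eqref{eqn:sum} gives a mixing bound with an extra factor of $\log(1/\min_x\pi(x))$. To remove this factor we show that a density of large norm loses half of its norm in much fewer than $RS$ steps. This is done by applying Lemma \ref{lem:split} in many small regions at once.

\begin{lemma}\label{lem:burn-in}
If $y\in V$ and $\mu_t=\P^t(\cdot,y)/\pi(y)$, then $\|\mu_{t_0}\|\leq2^{25}$ at $t_0=\lfloor2009\,RS\rfloor$.
\end{lemma}

\begin{proof}
Take $j=\lceil8R/k\rceil$ in \eqref{eqn:nash}. This shows that $\|\mu_t\|^2\leq1+k\leq2n/\delta$ from time $jk\leq9R$ onward. Let $t\geq jk$, and suppose that $u=\|\mu_t\|\geq2^{25}$. We claim that
\begin{equation}\label{eqn:halving}
\|\mu_{t+s}\|\leq u/2\qquad\textrm{for some } s\leq2^{13}RS\,u^{-1/5}\,.
\end{equation}

Let $f=\mu_t/u$, which is non-negative and has norm $1$ and mean $1/u$. Let $K=\lfloor u^{1/5}\rfloor$, so that $32\leq K\leq n/\delta$. By Lemma \ref{lem:cells} there is a partition of $V$ into at most $K$ cells of diameter at most $16n/(\delta K)$. Call a cell $U$ heavy if $\pi(U)\geq K^{-2}$. The other cells have total measure at most $1/K$. For each heavy cell $U$, Lemma \ref{lem:split} gives a decomposition $f_s=g^U_s+h^U_s$. Let $U(z)$ be the cell containing $z$ if that cell is heavy, and any fixed heavy cell if not. Put
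$$
\bar g_s(z)=g_s^{U(z)}(z)\,,\qquad \bar h_s(z)=h_s^{U(z)}(z)\,,\qquad \omega_s=\max_{U\ \mathrm{heavy}}\osc(g_s^U)\,.
$$
Then $f_s=\bar g_s+\bar h_s$, and Lemma \ref{lem:split} gives
$$
\sum_{s\geq0}\omega_s^2\leq2^{10}RSK^7
\qquad\textrm{and}\qquad
\sum_{s\geq0}\|\bar h_s\|^2\leq\frac2q\left(\frac{16n}{\delta K}+\frac1K\cdot\frac{16n}{\delta}\right)=\frac{64R}{K}\,.
$$
So $\sum_s\big(2\omega_s^2/K^8+32\|\bar h_s\|^2\big)\leq2^{12}RS/K$, and some term with $s\leq2^{12}RS/K$ is at most $1$. For this $s$ we have $\omega_s\leq K^4\leq u^{4/5}$ and $\|\bar h_s\|^2\leq1/32$. Since $g_s^U\leq f_s$, we have $\min g_s^U\leq1/u$, and so $\max\bar g_s\leq1/u+\omega_s$. Therefore
$$
\|f_s\|^2=\langle f_s,\bar g_s\rangle+\langle f_s,\bar h_s\rangle
\leq\frac1u\left(\frac1u+u^{4/5}\right)+\frac1{\sqrt{32}}
\leq\frac1{16}+\frac1{\sqrt{32}}<\frac14\,.
$$
As $K\geq u^{1/5}/2$, this proves \eqref{eqn:halving}.

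Apply \eqref{eqn:halving} repeatedly until the norm falls below $2^{25}$. Read backwards, the values of $u$ start at $2^{25}$ or more and at least double each time. So the total time used is at most $2^{13}RS\cdot2^{-5}\sum_{i\geq0}2^{-i/5}<2000\,RS$.
\end{proof}

\begin{proof}[Proof of the $L^\infty$ bound in Theorem \ref{thm:general}]
Let $t_1=\lfloor4000\,RS\rfloor$. The terms of \eqref{eqn:sum} are non-increasing, so $\|\P^{t_1}f\|^2\leq\|f\|^2/8\leq e^{-2}\|f\|^2$ when $f$ has mean zero. Given $x,y\in V$, let $\mu=\P^{t_0}(\cdot,y)/\pi(y)$ and $\mu^*=(\P^*)^{t_0}(\cdot,x)/\pi(x)$. By Lemma \ref{lem:burn-in}, applied to $\P$ and to $\P^*$,
$$
\left|\frac{\P^{2t_0+jt_1}(x,y)}{\pi(y)}-1\right|=\left|\big\langle\mu^*-1,\,\P^{jt_1}(\mu-1)\big\rangle\right|\leq2^{50}e^{-j}\,.
$$
Take $j=\lceil\log(2^{50}/\epsilon)\rceil$. Then $2t_0+jt_1\leq4000\,RS\,(37+\log(1/\epsilon))$.
\end{proof}

We close with another use of \eqref{eqn:osc}. Boczkowski, Peres and Sousi \cite[Section 2.1]{BPS} showed that the lazy simple walk on an Eulerian graph hits a moving target in expected time $O(mn(1+\log(m/n)))$, and asked whether the logarithm can be removed. It can. As in the work of Oliveira and Peres \cite{OP} on reversible chains, we follow the $L^2$ norm of the killed walk.

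\begin{corollary}
Let $(X_t)$ be the lazy simple random walk on an Eulerian graph, started anywhere. For any vertices $y_0,y_1,\ldots$, the time $\sigma=\min\{t:X_t=y_t\}$ satisfies $\E\,\sigma\leq12mn$.
\end{corollary}

\begin{proof}
The chain $\P^*$ has $k=1$ and $\psi\geq1/4m$, so it satisfies \eqref{eqn:osc} with $\rho=4m(n-1)$. Let $\nu_t(y)=\Pr(X_t=y,\,\sigma>t)/\pi(y)$ and $v_t=\|\nu_t\|^2$. The function $\nu_t$ is non-negative, has mean at most one, and vanishes at $y_t$. Hence $\osc(\nu_t)=\max\nu_t\geq\max\{v_t,\sqrt{v_t}\}$. Since $\nu_{t+1}\leq\P^*\nu_t$, we get $v_{t+1}\leq v_t-\max\{v_t^2,v_t\}/\rho$. As in \eqref{eqn:nash} this gives $v_\rho\leq1$, and then $\Pr(\sigma>\rho+j)\leq\sqrt{v_{\rho+j}}\leq(1-1/\rho)^{j/2}$. Summing over $j$ gives $\E\,\sigma\leq3\rho$.
\end{proof}


\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Two facts remain to be proved. The first is a variant of the usual bound on diameter in terms of minimum degree.

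\begin{lemma}\label{lem:cells}
For each integer $1\leq K\leq n/\delta$ there is a partition of $V$ into at most $K$ cells such that $\dist(x,y)\leq16n/(\delta K)$ whenever $x$ and $y$ lie in the same cell.
\end{lemma}

\begin{proof}
Let $a=\lceil3n/(\delta K)\rceil\leq4n/(\delta K)$. Choose a maximal set of centers at pairwise distances greater than $2a$, and assign each vertex to a nearest center. The resulting cells have diameter at most $4a$. If there is only one center we are done. Otherwise each center is the start of a geodesic $x_0,\ldots,x_a$. The sets $N(x_{3i})$ with $0\leq3i<a$ are disjoint and lie within distance $a$ of the center. So the ball of radius $a$ about each center has at least $\delta a/3\geq n/K$ vertices. These balls are disjoint, and hence there are at most $K$ centers.
\end{proof}

The second supplies the eigenvalue used in Example \ref{ex:necklace}.

\begin{lemma}\label{lem:necklace}
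If $p$ exceeds an absolute constant, then the simple random walk on the twisted necklace has an eigenvalue $\lambda\neq1$ with $-\log|\lambda|=O(1/(p^2\ell m))$.
\end{lemma}

\begin{proof}
Start the walk at $o=a_0$. Let $T$ be its first return time, and let $W$ be the sum of $w(e)$ over the edges traversed up to time $T$. Then $T+W\equiv0\pmod p$. We use three standard facts about return times (see \cite[Chapter 2]{AF}). Each edge is traversed $\E T/m$ times on average up to time $T$. The mean time between successive traversals of a given edge is $m$, so each end of an edge is hit from the other in expected time at most $m$. Lastly, $\Pr_o(T>t)=\E T\cdot\Pr_\pi(T_o=t)$ for $t\geq0$.

First we bound the moments of $T$. From any vertex the walk reaches class $0$ of some block within $p$ steps. Any two vertices of $V_{j,0}$ have a common in-neighbor. For $j\leq\ell-2$, the vertex $a_j$ shares an out-neighbor with a vertex of $V_{j+1,0}$, so $\dist(a_j,a_{j+1})\leq4$. Hence all vertices of class $0$ are within distance $4\ell$ of $o$, and
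$$
\forall x\in V:\ \E_xT_o\leq p+4\ell m\leq H:=5\ell m\,.
$$
By Markov's inequality and the Markov property, $\Pr_x(T_o>2Hj)\leq2^{-j}$ for all integers $j\geq0$. Let $G(t)=t^2e^{t/4H}$. Since $e^{1/2}<2$,
\begin{equation}\label{eqn:T}
\E\,G(T)=\E T\cdot\E_\pi\big[G(T_o+1)-G(T_o)\big]\leq\E T\cdot\E_\pi G'(T_o+1)=O(H\,\E T)\,.
\end{equation}

Next we bound the moments of $W$, by means of a martingale. Let $\chi=j-1/\delta$ on block $j\geq1$. On block $0$ let $\chi(a_0)=(\delta-1)/\delta^2$, let $\chi=-1/\delta^2$ on the rest of $V_{0,0}$, let $\chi(b)=-1/\delta$, and let $\chi=0$ elsewhere. For an edge $e=(x,y)$ put
$$
\xi(e)=\big[\chi(y)+(\ell-1/\delta)\,w(e)\big]-\chi(x)\,.
$$
For $j\geq1$, the two new edges leaving $a_j$ have $\xi=1$ and $\xi=-1$, and all other edges with tail in block $j$ have $\xi=0$. In block $0$ the bracket takes the following values on the $\delta$ edges leaving $x$:
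$$
\begin{array}{l|c|c}
 & \textrm{one edge} & \textrm{the other $\delta-1$ edges}\\ \hline
x=a_0 & 1-1/\delta & 0\\
x=b & -1 & 0\\
x\in V_{0,0}\setminus a_0 & -1/\delta & 0\\
x\in V_{0,p-1} & (\delta-1)/\delta^2 & -1/\delta^2
\end{array}
$$
All remaining edges have $\xi=0$. In each row the mean value is $\chi(x)$, and the vertices of each row contribute at most $1$ in total to $\sum_e\xi(e)^2$. So $\sum_e\xi(e)^2\leq2\ell+2$, and the sum of $\xi$ along the walk is a martingale with bounded increments. Its value at time $T$ is $(\ell-1/\delta)W$. By optional stopping, and since $\ell\geq3$,
\begin{equation}\label{eqn:W}
\E W=0\qquad\textrm{and}\qquad
\E W^2\leq\frac{2\ell+2}{(\ell-1/2)^2}\cdot\frac{\E T}{m}\leq\frac{20\,\E T}{H}\,.
\end{equation}

Now let $\theta=2\pi/p$ and $F(s)=\E\,e^{sT+i\theta W}-1$, which is analytic for $|s|<1/4H$. Since $\E W=0$,
$$
F(s)-s\,\E T=\E\Big[(e^{sT}-1-sT)\,e^{i\theta W}+sT\,(e^{i\theta W}-1)+(e^{i\theta W}-1-i\theta W)\Big]\,.
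$$
The three terms have moduli at most $\frac12|s|^2G(T)$, $|s|T\cdot\theta|W|$ and $\frac12\theta^2W^2$. By \eqref{eqn:T} and \eqref{eqn:W} there is an absolute constant $C\geq1$ such that
$$
|F(s)-s\,\E T|\leq|s|^2\,\E\,G(T)+\theta^2\,\E W^2\leq C\,\big(|s|^2H+\theta^2/H\big)\,\E T\,.
$$
Let $p$ be so large that $\theta<1/4C$. The circle $|s|=2C\theta^2/H$ then lies in the disc $|s|<1/4H$, and on this circle the right side equals $(2C^2\theta^2+\frac12)\,|s|\,\E T<|s|\,\E T$. By Rouch\'e's theorem $F$ has a zero $s$ with $|s|<2C\theta^2/H$.

Put $\lambda=e^{i\theta-s}$, and note that $\lambda\neq1$ because $|s|<\theta<1$. As $T\equiv-W\pmod p$, the equation $F(s)=0$ says that $\E\,\lambda^{-T}=1$. The function $f(x)=\E_x\lambda^{-T_o}$ is finite, by the tail bound on $T_o$, and has $f(o)=1$. Conditioning on the first step gives $\P f(x)=\lambda f(x)$ for $x\neq o$, and $\P f(o)=\lambda\,\E\,\lambda^{-T}=\lambda f(o)$. So $\lambda$ is an eigenvalue, and $-\log|\lambda|={\rm Re}\,s\leq2C\theta^2/H=O(1/(p^2\ell m))$.
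\end{proof}

\end{document}
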